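\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\pb}{\mathbf{p}}
\newcommand{\V}{\bar V}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Rev}{Rev}

\title{Multi-Unit Pricing with Private Demands: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer values $m$ units of a good at $v\min\{m,d\}$, and only she knows $v$ and $d$.
Devanur, Haghpanah and Psomas proved that if the distribution of $v$ given $d$ has
decreasing marginal revenue, then a list of prices, one for each bundle size, earns as much
as any menu of lotteries. They also proved that revenue is concave in these prices. We give
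a short proof of both theorems from one identity, which writes revenue as a non-negative
combination of increments of the buyer's utility divided by her value. Given the identity,
the first theorem takes a single inequality, and the second holds because a maximum of
affine functions is convex. The proof needs no preliminary reduction of the mechanism and
no smoothness of the density, and it also covers unbounded values.
\end{abstract}

\section{Introduction}

Storage, computing time and mobile data are sold by the unit, to customers who differ in
what a unit is worth to them and in how many units they can use. Sellers of such goods
usually post one price for each package size. This paper concerns a theorem of
\citet{DHP} (DHP from now on) that says when a seller loses nothing by doing so. In their
model a buyer has a private per-unit value $v$ and a private demand $d$, and units beyond
the first $d$ are useless to her. Some assumption on the distribution of $(v,d)$ is needed,
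as the following variant of their first example shows.

\begin{example}[Lotteries can help]\label{ex:lottery}
The demands $1,2,3$ are equally likely. The value is uniform on $[6,6.05]$ when $d=1$, and
uniform on $[1,1.05]$ otherwise. Offer three units for $3$, and offer for $3/2$ a ticket
that wins two units with probability $3/4$. Buyers with demand $2$ take the ticket and the
others take the three units, so the revenue is $2.5$. No deterministic menu earns more than
$2.45$ (see Appendix~\ref{app:deferred}).
\end{example}

DHP show that lotteries do not help under \emph{decreasing marginal revenue} (DMR), which
asks that $v(1-F(v))$ be concave for each conditional distribution $F$ of the value given
the demand. \textbf{Our first contribution is a proof of this theorem from one identity and
one inequality.} These are Lemmas~\ref{lem:revenue} and~\ref{lem:prices}, and both are
proved directly from the definitions.

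\paragraph{Closely Related Work}
We know of no proof of the theorem other than that of DHP.\footnote{Our comparisons are with
the arXiv version of their paper. We have not checked the text of the journal version.}
We keep its guiding idea, which is to lower the utility of every type while fixing the
utility of the types with the highest value. The prices we post are also the ones that their
transformations end with. The idea has a history in multi-item pricing. \citet{Pavlov} used
it, under a condition of \citet{MM} that generalizes DMR, to restrict the lotteries that an
optimal menu needs. \citet[Proposition~1]{BM} used it to show that the first of two
identical objects can be sold without randomization. Those results concern smooth densities
on multi-dimensional type spaces, and we do not use them.

\paragraph{Comparison.}
The proof of DHP has five steps.
\begin{enumerate}\itemsep0pt
\item Reduce to mechanisms that give a buyer either her whole demand or nothing.
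\item Normalize payments, show that certain local incentive constraints imply all the
      others, and write a mathematical program.
\item Express revenue through virtual values and integrate by parts once more, which
      involves the derivative of the density.
\item Change the allocation of the highest types, and check that the new mechanism is
      incentive compatible.
\item Delete the remaining lotteries.
\end{enumerate}
Our proof has no counterpart of the first two steps. The third becomes one exchange of the
order of integration, valid for every DMR density. The last two become one inequality. We
pass directly from an arbitrary mechanism to a price list, and a price list is automatically
incentive compatible, so there is no intermediate mechanism to check. We also prove that
optimal prices exist and treat unbounded values, two points that the argument of DHP leaves
aside.

\paragraph{The DMR Condition}
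We require concavity on the value range $[0,\V]$, which is the same for all demands. This is
the hypothesis that the proof of DHP uses, and it cannot be relaxed to concavity on each
conditional support separately, since Example~\ref{ex:lottery} has that weaker property.
For a differentiable density $f$, DMR is known to be the inequality $2f+vf'\ge 0$
\cite{DHP,BM}. We use it in the integrated form
\[ v^2f(v)\ \text{ is non-decreasing}, \]
which makes sense for any density. It says that $1/v$ has a non-increasing density on
$[1/\V,\infty)$. The decomposition behind Lemma~\ref{lem:revenue} is the classical
representation of such a density as a mixture of uniform ones \cite{Khintchine}.

\paragraph{Our Approach.}
Fix a demand, and let $u(v)$ and $P(v)$ be the buyer's utility and payment. The standard
envelope formula \cite{Myerson} can be rearranged as $(u/v)'=P/v^2$. The expected payment
$\int Pf$ is therefore the integral of the non-decreasing function $v^2f$ against $d(u/v)$.
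So one mechanism earns at least as much as another if its $u/v$ rises at least as much over
every interval $[t,\V]$.

Now price $d$ units at what the type $(\V,d)$ pays in the given mechanism, plus $\V$ for
each unit by which she falls short of $d$ in expectation. She is as well off as before.
Nobody gains, because nobody gains from imitating her or from buying extra units at $\V$
each. Thus $u/v$ is unchanged at $\V$ and is no larger anywhere else, which is what we need.

\subsection{Concavity of the revenue function}
The second theorem of DHP states that revenue is a concave function of the prices. It is the
basis of their algorithms for computing and learning good prices, and they prove it by a
separate argument. They cut the price space into regions according to the bundles that
buyers choose, prove concavity in each region from a closed formula, and show by an
induction along paths that the gradients agree where regions meet. \textbf{Our second
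contribution is to derive concavity in a few lines from the same identity.} A buyer's
utility is convex in the prices and enters the identity with a negative sign, except at the
highest value, where it is affine.

\subsection{Other Related Work}
\citet{MV} studied buyers with private capacities who cannot overstate them. Determinism
under DMR is also known for buyers with deadlines \cite{FGKK} and, more generally, for
single-minded buyers \cite{DGSSW}. Both papers use duality, and we explain at the end of
Section~\ref{sec:deterministic} how our argument applies to their settings. Writing revenue
as a linear functional of utility is a standard tool in multi-item pricing
\cite{MM,WT,DDT}. \citet{HN} give an elementary proof that optimal mechanisms exist in a
general single-buyer model. Here existence follows from a maximization over $k$ prices.

\section{Model and Main Results}\label{sec:model}

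The possible demands are positive integers $d_1<\dots<d_k$, and $d_i$ has probability
$q_i>0$. Given the demand $d_i$, the value has distribution function $F_i$ and density $f_i$
on $[0,\V]$. We allow $\V=\infty$, in which case $[0,\V]$ stands for $[0,\infty)$. The
distributions are \emph{DMR} if each revenue curve $R_i(v)=v(1-F_i(v))$ is concave on
$[0,\V]$.

A \emph{mechanism} assigns to each report $(v,d_i)$ a random number of units $A_i(v)$ and an
expected payment $P_i(v)\ge0$. The utility of a truthful buyer is
$u_i(v)=v\E\min\{A_i(v),d_i\}-P_i(v)$. We require incentive compatibility and individual
rationality: for all $i,j$ and all $v,v'\in[0,\V]$,
\begin{equation}\label{eq:ic}
u_i(v)\ \ge\ v\E\min\{A_j(v'),d_i\}-P_j(v')
\qquad\text{and}\qquad u_i(v)\ \ge\ 0 .
\end{equation}
The \emph{revenue} of the mechanism is $\sum_i q_i\int_0^{\V}P_i(v)f_i(v)\,dv$.

A \emph{price vector} $\pb\in\mathbb{R}_+^k$ offers $d_j$ units for $p_j$, where
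$d_0=p_0=0$ represents buying nothing. The buyer takes a best offer, say the smallest one in
case of a tie. This is a deterministic mechanism satisfying~\eqref{eq:ic}. We denote its
revenue by $\Rev(\pb)$, and its utilities are
\begin{equation}\label{eq:priceutility}
u_i^{\pb}(v)=\max_{0\le j\le k}\ \bigl(v\min\{d_j,d_i\}-p_j\bigr).
\end{equation}
Let $\Pi$ be the set of price vectors under which an extra unit costs between $0$ and $\V$:
\[ \Pi=\bigl\{\pb:\ 0\le p_i-p_{i-1}\le \V(d_i-d_{i-1})\ \text{ for } i=1,\dots,k\bigr\}. \]
For $\pb\in\Pi$, a buyer with demand $d_i$ always takes an offer $j\le i$.

\begin{restatable}[DHP]{theorem}{thmdet}\label{thm:deterministic}
Suppose that the distributions are DMR.
\begin{enumerate}\itemsep0pt
\item[(a)] If $\V<\infty$, some price vector in $\Pi$ maximizes revenue among all
mechanisms.
\item[(b)] If $\V=\infty$, price vectors and mechanisms have the same supremum of revenue.
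If it is finite and some mechanism attains it, then so does some price vector.
\end{enumerate}
\end{restatable}

Part (a) is the case that DHP prove. The qualifications in part (b) are necessary, as we
show in Appendix~\ref{app:deferred}.

\begin{restatable}[DHP]{theorem}{thmconc}\label{thm:concavity}
If the distributions are DMR, then $\Rev$ is concave on $\Pi$.
\end{restatable}

When $\V=\infty$, the set $\Pi$ is the whole domain $0\le p_1\le\dots\le p_k$ considered by
DHP. When $\V<\infty$, their argument applies the concavity of $R_i$ at the prices per extra
unit, so it too needs these to be at most $\V$. Some such bound is necessary: one unit with
a value uniform on $[0,1]$ has revenue $\max\{p(1-p),0\}$, which is not concave on
$[0,\infty)$. By Theorem~\ref{thm:deterministic}, the bound costs no revenue.

\section{Deterministic mechanisms are optimal}\label{sec:deterministic}

\thmdet*

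\paragraph{A formula for revenue:}
For a mechanism with utilities $u_i$, put $w_i(v)=u_i(v)/v$ for $v>0$. This is the buyer's
utility measured in units of the good, and it lies in $[0,d_i]$. The proof below shows that
$w_i$ is non-decreasing, so when $\V=\infty$ we can let $w_i(\V)$ denote its limit.

\begin{lemma}\label{lem:revenue}
If the distributions are DMR, there are non-negative measures $\mu_1,\dots,\mu_k$ on
$(0,\V)$ such that the revenue of every mechanism equals
\begin{equation}\label{eq:revenue}
\sum_{i=1}^k q_i\int\bigl(w_i(\V)-w_i(t)\bigr)\,d\mu_i(t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. Let $R'$ be the right derivative of $R$, and put
$g(v)=R(v)-vR'(v)$ on $(0,\V)$. Then $g=v^2f$ almost everywhere. For $a<b$, concavity gives
$R(b)-R(a)\ge(b-a)R'(b)$, and hence $g(b)-g(a)\ge a\,(R'(a)-R'(b))\ge0$. So $g$ is
non-decreasing and right-continuous, and $g(0+)=0$ because $f$ is integrable. Let $\mu$ be
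the measure with $\mu((0,v])=g(v)$.

Now take any mechanism, and let $x(v)=\E\min\{A(v),d\}\in[0,d]$. By~\eqref{eq:ic},
$u(v')\ge u(v)+(v'-v)x(v)$ for all $v,v'$. Hence $u$ is Lipschitz and $u'=x$ almost
everywhere. It follows that $w$ is locally Lipschitz, with
$w'=(vx-u)/v^2=P/v^2\ge 0$ almost everywhere. By Tonelli's theorem,
\[
\int_0^{\V}Pf\,dv
=\int_0^{\V}w'(v)\,\mu\bigl((0,v]\bigr)\,dv
=\int\!\!\int_t^{\V}w'(v)\,dv\,d\mu(t)
=\int\bigl(w(\V)-w(t)\bigr)\,d\mu(t). \qedhere
\]
\end{proof}

\paragraph{From a mechanism to prices:}
We charge for $d_j$ units the price that leaves the type $(\V,d_j)$ with the utility she had
before. The next lemma says that these prices make nobody better off. It does not use DMR.

\begin{lemma}\label{lem:prices}
Let $\V<\infty$. Given a mechanism with utilities $u_i$, set $p_j=\V d_j-u_j(\V)$ for
$j=1,\dots,k$. Then $u_i^{\pb}(v)\le u_i(v)$ for all $i$ and $v$, with equality at $v=\V$.
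Moreover, $\pb\in\Pi$.
\end{lemma}

\begin{proof}
Fix $j\ge1$, and let $A$ and $P$ be the allocation and payment of the type $(\V,d_j)$. Then
$p_j=P+\V\,\E(d_j-A)^+\ge 0$. Since $\min\{d_j,d_i\}\le\min\{A,d_i\}+(d_j-A)^+$ and
$v\le\V$,
\[
v\min\{d_j,d_i\}-p_j\ \le\ v\E\min\{A,d_i\}-P\ \le\ u_i(v),
\]
where the last step is~\eqref{eq:ic}. As $u_i\ge0$, this gives $u_i^{\pb}\le u_i$. The type
$(\V,d_i)$ obtains $u_i(\V)$ from offer $i$, so equality holds at $\V$ and offer $i$ is a
best offer for her. Comparing it with offers $i-1$ and $i+1$ gives the inequalities that
define $\Pi$, apart from $p_1\ge 0$, which we have already seen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deterministic}]
Let $\V<\infty$, and replace any mechanism by the prices of Lemma~\ref{lem:prices}. In
\eqref{eq:revenue}, each $w_i(\V)$ is unchanged and no $w_i(t)$ increases, so revenue does
not decrease. Thus every mechanism earns at most $\Rev(\pb)$ for some $\pb\in\Pi$.

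It remains to see that $\Rev$ has a maximum on the compact set $\Pi$. Given $\pb\in\Pi$ and
$i$, for all but finitely many $v$ the type $(v,d_i)$ has a unique best offer among
$0,\dots,i$, and it stays best at nearby prices. So $\Rev$ is continuous on $\Pi$ by bounded
convergence. This proves (a). Part (b) follows from Lemma~\ref{lem:revenue} alone, and its
proof is in Appendix~\ref{app:deferred}.
\end{proof}

\paragraph{Single-minded buyers:}
The argument uses little about the valuation. Suppose instead that a buyer of type $(v,S_i)$
has value $v\le\V<\infty$ for any set of items containing $S_i$, and value $0$ for other
sets. Lemma~\ref{lem:revenue} holds with the same proof, where $x$ is now the probability
that she receives all of $S_i$. In Lemma~\ref{lem:prices}, offer $S_j$ for
$\V-u_j(\V)=P+\V\Pr[S_j\not\subseteq A]$, and use
$\mathbf{1}[S_i\subseteq S_j]\le\mathbf{1}[S_i\subseteq A]+\mathbf{1}[S_j\not\subseteq A]$
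to compare the utilities. Hence, under DMR, every mechanism is matched by posted prices.
This result is due to \citet{DGSSW}, whose proof also constructs the optimal prices, which
ours does not.

\section{Concavity of the revenue function}\label{sec:concavity}

\thmconc*

\begin{proof}
For $\pb\in\Pi$, the maximum in~\eqref{eq:priceutility} at $v=\V$ is attained by $j=i$. So
$w_i(\V)=d_i-p_i/\V$, which is to be read as $d_i$ when $\V=\infty$. By
Lemma~\ref{lem:revenue},
\[
\Rev(\pb)=\sum_{i=1}^k q_i\int
\Bigl(d_i-\frac{p_i}{\V}-\max_{0\le j\le i}\Bigl(d_j-\frac{p_j}{t}\Bigr)\Bigr)\,d\mu_i(t).
\]
Each integrand is an affine function of $\pb$ minus a maximum of affine functions, so it is
concave. The measures $\mu_i$ are non-negative, and therefore $\Rev$ is concave.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app:deferred}

\begin{proof}[Proof of Theorem~\ref{thm:deterministic}(b)]
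Let $B=\sum_i q_id_i\,\mu_i((0,\infty))$, which may be infinite. Since $0\le w_i\le d_i$,
Lemma~\ref{lem:revenue} shows that no mechanism earns more than $B$. Under the linear prices
$p_j=rd_j$ we have $w_i=0$ on $(0,r]$ and $w_i(\infty)=d_i$. So these prices earn at least
$\sum_i q_id_i\,\mu_i((0,r])$, which tends to $B$ as $r\to\infty$.

Suppose that $B$ is finite and that some mechanism earns $B$. Each $\mu_i$ is non-zero, so
for this mechanism~\eqref{eq:revenue} forces $w_i(\infty)=d_i$, and $w_i=0$ almost
everywhere with respect to $\mu_i$. Choose $r$ so large that every $w_i$ is positive on
$(r,\infty)$. Then $\mu_i((r,\infty))=0$ for all $i$, and the prices $p_j=rd_j$ earn $B$.
\end{proof}

Neither qualification in part (b) can be dropped. An infinite supremum is not attained by
any price vector, because $\Rev(\pb)\le\max_j p_j$. A finite one need not be attained at
all. For one unit and $F(v)=v/(1+v)$, the revenue curve $v/(1+v)$ is concave and strictly
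increasing. No price is optimal, and so by part (b) no mechanism is.

\begin{proof}[The bound in Example~\ref{ex:lottery}]
Let $m$ be the lowest price of a non-empty bundle in a deterministic menu. A buyer with
demand $1$ pays at most $\min\{m,6.05\}$. A buyer with demand $2$ pays at most $2.1$, and
nothing if $m>2.1$. A buyer with demand $3$ pays at most $3.15$, and nothing if $m>3.15$.
The three bounds add up to at most $7.35$ if $m\le2.1$, to at most $6.3$ if
$2.1<m\le3.15$, and to at most $6.05$ otherwise. The revenue is therefore at most
$7.35/3=2.45$.
\end{proof}

\end{document}
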